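\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\F}{\mathcal{F}}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\newcommand{\abs}{\\[5pt]}

\begin{document}
\title{Partial regularity of large-data solutions in a three-dimensional chemotaxis system with tensor-valued sensitivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the no-flux problem for
\[
 \left\{ \begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uS(x,u,v)\nabla v\big),\\[1mm]
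 v_t=\Delta v-uf(v)
 \end{array}\right. \qquad\qquad (\star)
\]
in a smoothly bounded domain $\Omega\subset\R^3$. The matrix $S$ is bounded for bounded $v$, and is subject to no sign, symmetry or smallness condition. For data of arbitrary size, Winkler constructed global generalized solutions, in which the first equation is replaced by an inequality for $\ln(u+1)$ and a bound on the mass.\\
We prove that these solutions are classical, up to the boundary, outside a closed set of parabolic Hausdorff dimension strictly less than three, where space-time has dimension five. At every time the singular set has finite length, bounded by a multiple of the total mass. As a consequence, the inequality in the solution concept is an identity.\\
No local energy inequality is known for $(\star)$. In its place we show that each step of a cascade toward high densities releases an amount of mass proportional to its diameter. In three dimensions, a region of small mass is therefore surrounded by many cylinders which no such cascade meets.
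\end{abstract}

\section{Introduction}
{\bf Rotational chemotaxis with signal consumption.}\quad
Bacteria swimming close to a surface may drift at an angle to the gradient of an attractant, so that in macroscopic models their sensitivity becomes a matrix (\cite{XO}). If the cells consume the attractant, their density $u$ and the signal concentration $v$ satisfy
\begin{equation}\label{0}
 \left\{ \begin{array}{ll}
 u_t=\Delta u-\nabla\cdot\big(uS(x,u,v)\nabla v\big), & x\in\Omega,\ t>0,\\[1mm]
 v_t=\Delta v-uf(v), & x\in\Omega,\ t>0,\\[1mm]
 \big(\nabla u-uS(x,u,v)\nabla v\big)\cdot\nu=\nabla v\cdot\nu=0,\quad & x\in\partial\Omega,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
where $\Omega\subset\R^n$ is a smoothly bounded domain. We keep the hypotheses of \cite{W15}:
\begin{equation}\label{hyp}
 \left\{ \begin{array}{l}
 f\in C^1([0,\infty)),\quad f\ge0,\quad f(0)=0,\\[1mm]
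 S\in C^2(\bar\Omega\times[0,\infty)^2;\R^{n\times n}),\quad |S(x,u,v)|\le S_0(v)\mbox{ with $S_0$ nondecreasing},\\[1mm]
 0\le u_0\in C^0(\bar\Omega),\quad 0\le v_0\in W^{1,\infty}(\Omega).
 \end{array}\right.
\end{equation}
{\bf Smooth vs.~generalized solutions.}\quad
If $S$ is the identity and $f(v)=v$, then (\ref{0}) has an entropy. This has led to global weak and renormalized solutions and to eventual smoothness (\cite{TW}, \cite{WL}, \cite{LW25}), and very recently to global classical solutions in all dimensions (\cite{SWY}). In the plane, large-data classical solvability is now also known for general scalar sensitivities $\chi(v)$ (\cite{AKL26}), and for matrix-valued ones when the signal equation is elliptic (\cite{AKL23}).

For (\ref{0}) with a general matrix $S$, global classical solutions have been obtained under smallness conditions (\cite{LSWX}, \cite{Z}, \cite{CL}). For large data and all $n$, Winkler \cite{W15} constructed a global generalized solution. Here $v$ is a weak solution of the second equation, whereas $u$ is required to satisfy only $\io u(\cdot,t)\le\io u_0$ and a supersolution inequality for $\ln(u+1)$. If $n=2$, solutions of this type conserve mass and become smooth after some waiting time, even in the presence of a fluid (\cite{W18}, \cite{W21}, \cite{H20}, \cite{H23}). If $n=3$, the construction leaves open whether, once a first singularity has formed, $u$ is locally bounded or solves its equation anywhere.\abs
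{\bf The mathematical challenge: Local regularity without an energy inequality.}\quad
The natural model for an answer is the theorem of Caffarelli, Kohn and Nirenberg on the Navier-Stokes equations (\cite{CKN}), which has counterparts for chemotaxis-fluid systems with scalar sensitivity (\cite{CLW}). Such results rest on a local energy inequality. For (\ref{0}) none is known, and the available estimates do not even make the flux $\nabla u-uS\nabla v$ integrable. A region that contains almost no cells might thus be invaded through very thin filaments of high density, which are invisible in all these estimates.\abs
{\bf Main results.}\quad
We show that in three dimensions this cannot happen. For $z=(x,t)\in\R^3\times\R$ let
\[
 |z|:=\max\{|x|,|t|^{1/2}\},\qquad Q_r(z):=\{z' : |z'-z|<r\},\qquad
 \Omega_r(z):=Q_r(z)\cap(\Omega\times(0,\infty)).
\]
Our cylinders thus extend into both the past and the future. We write $\mathcal P^s$ for the $s$-dimensional Hausdorff measure of this parabolic metric, in which space-time has dimension $5$, and $\mathcal H^s$ for the Hausdorff measure in $\R^3$.

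\begin{theo}\label{theo1}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, assume (\ref{hyp}), and let $(u,v)$ be any of the global generalized solutions of (\ref{0}) constructed in \cite{W15} (see Lemma \ref{lemW}). Then there is a closed set $\Sigma\subset\bar\Omega\times[T_0,\infty)$, with some $T_0>0$, which has the following properties. The numbers $\delta\in(0,1)$ and $C>0$ below depend only on $\Omega$, $f$, $S_0$ and $\|v_0\|_{L^\infty(\Omega)}$.
\begin{itemize}
\item[i)] The functions $u$ and $v$ are continuous in $(\bar\Omega\times[0,\infty))\setminus\Sigma$, belong to $C^{2,1}((\bar\Omega\times(0,\infty))\setminus\Sigma)$, and satisfy all equations in (\ref{0}) pointwise outside $\Sigma$.
\item[ii)] For all $T>0$ we have $\mathcal P^{3-\delta}(\Sigma\cap\{t\le T\})<\infty$.
\item[iii)] The sets $\Sigma_t:=\{x : (x,t)\in\Sigma\}$ satisfy
\[
 \mathcal H^1(\Sigma_t)\le C\io u_0\quad\mbox{for every } t>0,
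 \qquad \mathcal H^{1-\delta}(\Sigma_t)<\infty\quad\mbox{for a.e.~} t>0.
\]
\item[iv)] The function $u$ is a renormalized solution. That is, if $\phi\in C^2([0,\infty))$ is such that $(1+s)|\phi'(s)|+(1+s)^2|\phi''(s)|$ is bounded, then for all $\varphi\in C_0^\infty(\bar\Omega\times[0,\infty))$,
\begin{align}
 &\int_0^\infty\!\!\io\phi(u)\varphi_t+\io\phi(u_0)\varphi(\cdot,0)\nonumber\\
 &\qquad=\int_0^\infty\!\!\io\big(\nabla u-uS(x,u,v)\nabla v\big)\cdot\big(\phi'(u)\nabla\varphi+\varphi\,\phi''(u)\nabla u\big).\label{ren}
\end{align}
In particular, the supersolution inequality of \cite{W15} for $\phi(s)=\ln(s+1)$ is an identity.
\end{itemize}
\end{theo}

Behind this is a regularity criterion which involves only the mass, at a single scale.

\begin{theo}\label{theo2}
In the situation of Theorem \ref{theo1} there are $r_\star>0$ and $\sigma_\star>0$, with the same dependences as $\delta$, such that $z_0=(x_0,t_0)\in\bar\Omega\times(0,\infty)$ does not belong to $\Sigma$ whenever
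\[
 \frac1{r^3}\int_{\Omega_r(z_0)}u\le\sigma_\star\qquad\mbox{for some } r\in\big(0,\min\{r_\star,\sqrt{t_0}\}\big).
\]
\end{theo}

We do not decide whether $\Sigma$ can be nonempty, and our proof does not extend to $n\ge4$, for a reason explained next.\abs
{\bf Key steps in our analysis.}\quad
We measure $u$ in a cylinder of radius $r$ by its {\em load}, that is, by $r^2$ times an $L^p$ mean with a small $p>0$. This quantity hardly notices mass stored in thin structures, but its smallness still forces the scaled Dirichlet integral of $v$ to be small (Section \ref{sect3}). Let $D$ be the set of points around which the latter is small at all scales. By comparing $u$ with a capacitary potential, we show in Section \ref{sect4} that the flux is uniformly integrable {\em on $D$}. Hence we can control the linear functional
\[
 \F(\varphi)=\int_D\Big\{-u\varphi_t+(\nabla u-uS\nabla v)\cdot\nabla\varphi\Big\},
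\]
which records the mass passing from the complement of $D$ into $D$. On a cylinder of small load $\lambda$, $\F$ is almost nonnegative, and it is at least of order $\lambda r$ if the load fails to decay at the next scale (Section \ref{sect5}).

A stopping argument then covers the complement of $D$ by cylinders for which a weighted sum of the radii is small (Section \ref{sect6}). Since $\F$ is exactly additive, no error arises from the arbitrarily many scales in between. Most cylinders around a given point therefore have their boundary in $D$, and the mass balance across these boundaries yields decay of the load. In dimension $n$ the corresponding sum would involve $r^{n-2}$, and for $n\ge4$ its smallness does not provide such cylinders. Sections \ref{sect7}--\ref{sect9} derive the theorems.

Several tools are borrowed. Functionals coupling a sublinear power of $u$ to a function of $v$ are used in \cite{LW17}, and our bound for the consumption term is a local power-type version of \cite[Lemma 6.1]{W15}. The comparison of two diffusions with different drifts through their relative entropy is classical (see \cite{BRS}), and a comparison of this kind with a free heat flow appears in the planar argument of \cite{AKL26}. The passage from a local criterion to Hausdorff measure follows \cite{CKN}. The linear theory we need is listed as (A1)--(A6) in the Appendix.

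\section{Regularized problems. A scale-invariant framework}\label{sect2}
As in \cite{W15}, take $\rho_\eps\in C_0^\infty(\Omega)$ and $\chi_\eps\in C_0^\infty([0,\infty))$ with values in $[0,1]$ which increase to $1$ as $\eps\searrow0$. Let $(\ue,\ve)$ solve (\ref{0}) with $S$ replaced by $S_\eps:=\rho_\eps(x)\chi_\eps(u)S(x,u,v)$. We use the following facts from \cite[Lemmas 3.1, 3.2, 7.1, 8.2 and Theorem 1.1]{W15}.

\begin{lem}\label{lemW}
The functions $\ue$ and $\ve$ are nonnegative, belong to $C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$, and satisfy $\io\ue(\cdot,t)=\io u_0$ and $\ve\le\|v_0\|_{L^\infty(\Omega)}$. Along a sequence $\eps=\eps_j\searrow0$ we have $(\ue,\ve)\to(u,v)$ a.e., as well as
\[
 \nabla\ve\to\nabla v\quad\mbox{and}\quad\nabla\ln(\ue+1)\rightharpoonup\nabla\ln(u+1)
 \qquad\mbox{in } L^2_{loc}(\bar\Omega\times[0,\infty)).
\]
The limit is a global generalized solution of (\ref{0}), and $\io u(\cdot,t)\le\io u_0$ for a.e.~$t>0$.
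\end{lem}

We fix any such sequence, let $\eps$ always run through it, and define
\[
 \Sigma:=\Big\{z\in\bar\Omega\times(0,\infty) \ : \ \sup_\eps\|\ue\|_{L^\infty(\Omega_r(z))}=\infty\mbox{ for all } r>0\Big\}.
\]
This set is relatively closed. Our local analysis uses only the following structure.

\begin{defi}
Let $K\ge1$. A pair $(u,v)$ of Lipschitz functions on a cylinder in $\R^3\times\R$ is a {\em $K$-solution} if, in the sense of distributions,
\begin{equation}\label{loc}
 u_t=\nabla\cdot(A\nabla u-ub),\qquad v_t=\nabla\cdot(A\nabla v)-\mu,
\end{equation}
where $A=A(x)$ is a measurable symmetric matrix on $\R^3$ with $K^{-1}I\le A\le KI$, and
\[
 u\ge0,\qquad 0\le v\le K,\qquad |b|\le K|\nabla v|,\qquad 0\le\mu\le Ku.
\]
\end{defi}

This class is invariant under
\begin{equation}\label{scal}
 (u,v,b,\mu)\mapsto(r^2u,\,v,\,rb,\,r^2\mu)(x_0+rx,t_0+r^2t).
\end{equation}
Since $A$ is merely measurable, boundary points can be treated by reflection.

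\begin{lem}\label{lemchart}
There are $K\ge1$ and $r_\star>0$, depending only on $\Omega$, $f$, $S_0$ and $\|v_0\|_{L^\infty(\Omega)}$, such that for each $x_0\in\bar\Omega$ one can find $\Psi:B_{r_\star}(0)\to\bar\Omega$ with $\Psi(0)=x_0$ and the following properties. For all $\eps$, the pair $(\ue,\ve)(\Psi(\cdot),\cdot)$ is a $K$-solution in $B_{r_\star}(0)\times(t_1,t_2)$ whenever $0<t_1<t_2<\infty$. If $B_r(\xi)\subset B_{r_\star}(0)$, then $\Psi(B_r(\xi))\supset\bar\Omega\cap B_{r/2}(\Psi(\xi))$, and for all measurable $h\ge0$,
\begin{equation}\label{chart}
 \int_{\Omega\cap B_{r/2}(\Psi(\xi))}h\le\int_{B_r(\xi)}h\circ\Psi\le2\int_{\Omega\cap B_{2r}(\Psi(\xi))}h.
\end{equation}
\end{lem}
\proof
Away from $\partial\Omega$ we use a translation. We cover $\partial\Omega$ by finitely many open sets in which, after a rotation, $\Omega=\{x_3>\gamma(x_1,x_2)\}$ with $|\nabla\gamma|\le1$. The map $\Phi(x):=(x_1,x_2,x_3-\gamma(x_1,x_2))$ preserves volume, and both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz. In the new variables, (\ref{loc}) holds in the upper half-space with $A=D\Phi\,D\Phi^T$, $b=D\Phi\,S_\eps\nabla\ve$ and $\mu=\ue f(\ve)$, and the normal components of both fluxes vanish on its boundary.

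With $\mathcal R:={\rm diag}(1,1,-1)$, we extend $\ue$, $\ve$ and $\mu$ evenly, and extend $A$ and $b$ by $\mathcal RA(\mathcal R\,\cdot)\mathcal R$ and $\mathcal Rb(\mathcal R\,\cdot)$. Then (\ref{loc}) holds across the boundary. We let $\Psi$ be the composition of the translation by $\Phi(x_0)$, the folding $\xi\mapsto(\xi_1,\xi_2,|\xi_3|)$ and $\Phi^{-1}$.
\qed

From here up to and including Lemma \ref{lemmorrey}, $(u,v)$ denotes an arbitrary $K$-solution, and the constants $c,C>0$ depend only on $K$. We write $Q_r:=Q_r(0)$ and
\[
 E(z,r):=\frac1{r^3}\int_{Q_r(z)}|\nabla v|^2.
\]
Whenever a number $\lambda>0$ has been fixed, we abbreviate
\begin{equation}\label{P}
 U:=\frac u\lambda,\quad P:=1+U,\quad y:=\ln P,\quad\beta:=\frac UP\,b,
 \qquad\mbox{so that}\quad P_t=\nabla\cdot(A\nabla P-P\beta).
\end{equation}

\section{Estimates for a small power of $u$}\label{sect3}
\begin{lem}\label{lemp}
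There is $p=p(K)\in(0,\frac12)$ such that for each $K$-solution in $Q_4$ and each $\lambda>0$,
\begin{equation}\label{p1}
 \int_{Q_3}P^p\big(|\nabla y|^2+|\nabla v|^2+\mu\big)+\Big(\int_{Q_3}P^{5p/3}\Big)^{3/5}\le C\int_{Q_4}P^p.
\end{equation}
\end{lem}
\proof
The function $\psi=\psi(v):=3K^2-v-v^2$ satisfies $K^2\le\psi\le3K^2$ and $-3K\le\psi'\le-1$ on $[0,K]$. By (\ref{loc}) and (\ref{P}), $\partial_t(P^p\psi)=\nabla\cdot(P^pX)+P^pI$, where
\begin{align*}
 X&:=p\psi\,(A\nabla y-\beta)+\psi'A\nabla v,\\
 I&:=p(1-p)\psi\,\nabla y\cdot(A\nabla y-\beta)-p\psi'\,\nabla v\cdot(2A\nabla y-\beta)+2A\nabla v\cdot\nabla v-\psi'\mu.
\end{align*}
As $|\beta|\le K|\nabla v|$, Young's inequality gives $I\ge cp|\nabla y|^2+(\frac2K-Cp)|\nabla v|^2+\mu$ with $c$ and $C$ independent of $p\in(0,\frac12)$. We fix $p$ such that $Cp\le\frac1K$. Then $|X|^2\le CI$.

Let $\zeta\in C_0^\infty(Q_4)$ equal $1$ on $Q_3$. We multiply by $\zeta^2$ and integrate from an arbitrary time $t$ up to the top of $Q_4$, which gives
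\[
 \int_{\R^3}\zeta^2P^p\psi\,(\cdot,t)+\frac12\int_t^{16}\!\!\int_{\R^3}\zeta^2P^pI\le C\int_{Q_4}P^p.
\]
This bounds the first term in (\ref{p1}). For the second we apply (A5) to $\zeta P^{p/2}$.
\qed

With this $p$ we define the {\em load}
\[
 L(z,r):=r^2\Big(\avg{Q_r(z)}u^p\Big)^{1/p}.
\]
Both $L$ and $E$ are invariant under (\ref{scal}), and if $Q_\rho(z')\subset Q_r(z)$, then
\begin{equation}\label{sub}
 L(z',\rho)\le(r/\rho)^{5/p}L(z,r)\qquad\mbox{and}\qquad E(z',\rho)\le(r/\rho)^3E(z,r).
\end{equation}
Letting $\lambda\to\infty$ in (\ref{p1}) shows that every $K$-solution in $Q_4$ satisfies
\begin{equation}\label{Ebd}
 E(0,3)\le C.
\end{equation}
Moreover, (\ref{p1}) implies that
\begin{equation}\label{p2}
 \int_{Q_3}\Big\{P^{5p/3}+y^2+|\nabla y|^2+|b|^2+\mu P^p\Big\}\le C\qquad\mbox{if } L(0,4)\le\lambda.
\end{equation}

\begin{lem}\label{lemE}
There is $\alpha=\alpha(K)>0$ with the following property. If $(u,v)$ is a $K$-solution in $Q_R(z)$, if $0<r\le R$, and if $L(z,\rho)\le\lambda\le1$ for all $\rho\in[r,R]$, then
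\[
 E(z,r)\le C(r/R)^\alpha E(z,R)+C\lambda^{p/2}.
\]
\end{lem}
\proof
Consider first a $K$-solution in $Q_4$ with $L(0,4)\le\lambda\le1$. We have $\mu\le K\sqrt\lambda$ where $u\le\sqrt\lambda$, and $P^p\ge\lambda^{-p/2}$ elsewhere. Thus $\int_{Q_3}\mu\le C\lambda^{p/2}$ by (\ref{p2}).

Let $h$ solve $h_t=\nabla\cdot(A\nabla h)$ in $Q_3$ with $h=v$ on the parabolic boundary. Then $|v-h|\le K$, and testing by $v-h$ yields $\int_{Q_3}|\nabla(v-h)|^2\le C\lambda^{p/2}$. By (A3),
\[
 E(0,4\tau)\le C\tau^{\alpha_0}E(0,4)+C\tau^{-3}\lambda^{p/2}\qquad\mbox{for all } \tau\in(0,\tfrac12).
\]
We fix $\tau$ with $C\tau^{\alpha_0}\le\frac12$, iterate along the radii $\tau^kR\ge r$, and conclude by (\ref{sub}).
\qed

\section{Integrability of the flux where $\nabla v$ is small}\label{sect4}
The exponent in (\ref{p2}) is far too small to control the flux. We next show that at points where $E$ is small at all scales, $u$ is almost as integrable as a supersolution of the heat equation. Nothing is assumed about the remaining points.

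\begin{lem}\label{lemflux}
There is $\eta=\eta(K)>0$ with the following property. Let $(u,v)$ be a $K$-solution in $Q_4$ with $L(0,4)\le\lambda$, and let $D\subset Q_1$ be a measurable set such that
\begin{equation}\label{D}
 E(z,\rho)\le\eta\qquad\mbox{for all } z\in D\mbox{ and } \rho\in(0,1].
\end{equation}
Then for all $k\ge1$ and all measurable $G\subset D$,
\begin{align}
 \int_{D\cap\{U>k\}}\big(U+|\nabla U|+U|b|\big)&\le Ck^{-1/6},\label{f1}\\
 \int_G\big(U+|\nabla U|+U|b|\big)&\le Ck^{-1/6}+Ck|G|^{1/2}.\label{f2}
\end{align}
\end{lem}
\proof
On $\{U\le2k\}$ the integrand is at most $Ck(1+|\nabla y|+|b|)$. Hence (\ref{f2}) follows from (\ref{f1}) and (\ref{p2}). In turn, (\ref{f1}) follows by summation over dyadic levels once we know that $F:=D\cap\{U>k\}$ satisfies
\begin{equation}\label{f3}
 \int_F\big(1+|\nabla y|+|b|\big)\le Ck^{-7/6}.
\end{equation}
By (\ref{p2}) it suffices to prove this for large $k$.

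{\em Step 1: A potential.} Let $w$ be the energy solution of
\[
 w_t-\nabla\cdot(A\nabla w)=s:=k^4\,{\bf 1}_F\,(1-w)\quad\mbox{in } \R^3\times\R,\qquad w=0\quad\mbox{for } t\le-1.
\]
Then $0\le w\le1$ and $0\le s\le k^4$. Put $m:=\int s$ and $M:=\max\{m,\frac1k\}$. Testing by $w$ and using (A5), we find that
\begin{equation}\label{f4}
 \int|\nabla w|^2\le CM\qquad\mbox{and}\qquad\int w^{10/3}\le CM^{5/3}.
\end{equation}
By (A1), $w(z)\le C\int|z-z'|^{-3}s(z')dz'$. The function $R:=1+w/M$ thus satisfies $1\le R\le C$ outside $Q_{3/2}$, and by Caccioppoli's inequality $\int_{Q_3\setminus Q_2}|\nabla R|^2\le C$. Furthermore,
\[
 \int_{Q_3}w|b|^2\le C\int_Fs(z')\int_{Q_3}\frac{|\nabla v(z)|^2}{|z-z'|^3}\,dz\,dz'.
\]
Pairs with $|z-z'|\ge1$ contribute at most $Cm$. By (\ref{D}), each dyadic range of distances between $k^{-3}$ and $1$ contributes at most $C\eta m$. For the remaining pairs we integrate over $z'$ first and use $s\le k^4$, which gives at most $Ck^4k^{-6}\le CM$. Therefore
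\begin{equation}\label{f5}
 \int_{Q_3}R|b|^2\le C+C\eta\ln k.
\end{equation}

{\em Step 2: Relative entropy.} Let $g:=\ln(P/R)$ and $H:=Rg$. Since $H_t=\frac RPP_t+(g-1)R_t$ and $\nabla\frac RP=-\frac RP\nabla g$, we have
\[
 H_t=\nabla\cdot(A\nabla H-R\beta)+R\,A\nabla g\cdot\nabla g-R\,\beta\cdot\nabla g+\frac sM(g-1).
\]
We test this by $\zeta\in C_0^\infty(Q_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_2$. In $Q_3\setminus Q_2$ we have $|H|\le C(1+y)$ and $|\nabla H|\le C(1+y)|\nabla R|+C|\nabla y|$, so by (\ref{p2}) all terms containing derivatives of $\zeta$ are bounded. On $F$ we have $P>k$ and $R\le1+\frac1M$, and hence $g\ge\ln\frac{kM}{1+M}\ge-\ln2$. Young's inequality and (\ref{f5}) now yield
\begin{equation}\label{f6}
 \frac1{2K}\int_{Q_1}R|\nabla g|^2+\frac mM\ln\frac{kM}{1+M}\le C+C_1\eta\ln k
\end{equation}
with $C_1=C_1(K)$. We fix $\eta:=\frac1{10C_1}$. If $M=m$, then (\ref{f6}) shows that $\frac M{1+M}\le Ck^{-9/10}$, and this is also true if $M=\frac1k$. For large $k$ we thus obtain
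\begin{equation}\label{f7}
 M\le Ck^{-9/10}\qquad\mbox{and}\qquad\int_{Q_1}R\big(|\nabla g|^2+|b|^2\big)\le C\ln k.
\end{equation}

{\em Step 3: Conclusion.} On $F':=F\cap\{w\ge\frac12\}$ we have $R\ge\frac1{2M}$ and $|\nabla y|\le|\nabla g|+2|\nabla w|$. By (\ref{f4}) and (\ref{f7}),
\[
 |F'|\le CM^{5/3}\qquad\mbox{and}\qquad\int_{F'}\big(|\nabla y|^2+|b|^2\big)\le CM\ln k.
\]
Thus $F'$ contributes at most $CM^{4/3}\sqrt{\ln k}\le Ck^{-6/5}\sqrt{\ln k}$ to the integral in (\ref{f3}). On $F\setminus F'$ we have $s\ge\frac12k^4$, so that $|F\setminus F'|\le2mk^{-4}\le Ck^{-4}$. By (\ref{p2}) this set contributes at most $Ck^{-2}$, and (\ref{f3}) follows.
\qed

\section{Approximate positivity of the mass release}\label{sect5}
For a measurable set $D$ and a Lipschitz function $\varphi$ we put
\begin{align*}
 \F_D(\varphi)&:=\int_D\Big\{-u\varphi_t+(A\nabla u-ub)\cdot\nabla\varphi\Big\},\\
 \|\varphi\|_{z,r}&:=\mathop{\rm ess\,sup}_{Q_r(z)}\big(|\varphi|+r|\nabla\varphi|+r^2|\varphi_t|\big).
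\end{align*}
If $\varphi$ has compact support, then (\ref{loc}) shows that
\begin{equation}\label{zero}
 \F_D(\varphi)=0\qquad\mbox{provided that $\varphi_t$ and $\nabla\varphi$ vanish a.e.~outside $D$.}
\end{equation}
Under (\ref{scal}), $\F_D(\varphi)$ equals $r$ times the corresponding rescaled quantity. This factor reflects that the dimension is three.

\begin{lem}\label{lempos}
There is $C_\star=C_\star(K)$, and for each $\theta\in(0,\frac1{16}]$ there is $c_0=c_0(K,\theta)>0$, such that for every $\kappa>0$ one can find $\omega=\omega(K,\theta,\kappa)>0$ with the following property. If, in addition to the assumptions of Lemma \ref{lemflux},
\[
 E(0,4)\le\omega\qquad\mbox{and}\qquad|Q_1\setminus D|\le\omega,
\]
then there is a nonnegative $q\in L^1(Q_1)$ such that
\begin{equation}\label{pos1}
 \Big|\F_D(\varphi)-\lambda\int_{Q_1}q\varphi\Big|\le\kappa\lambda\|\varphi\|_{0,1}
\end{equation}
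for all Lipschitz $\varphi$ vanishing outside $Q_1$, and such that
\begin{equation}\label{pos2}
 \int_{Q_{1/2}}q\le c_0\qquad\mbox{implies}\qquad L(0,4\theta)\le C_\star\theta^2\lambda.
\end{equation}
\end{lem}
\proof
Given $k\ge1$, choose a concave $T\in C^2([0,\infty))$ with $T(s)=s$ for $s\le k$, $T'(s)=0$ for $s\ge2k$, and $|T''|\le\frac2k$. Then $V:=T(U)$ satisfies
\begin{equation}\label{pos3}
 V_t-\nabla\cdot(A\nabla V-f_2)=q+f_1,
\end{equation}
where
\[
 q:=-T''(U)A\nabla U\cdot\nabla U\ge0,\qquad f_1:=T''(U)U\,b\cdot\nabla U,\qquad f_2:=T'(U)Ub.
\]
Since $\|b\|_{L^2(Q_1)}\le C\sqrt\omega$, (\ref{p2}) gives $\|f_1\|_{L^1(Q_1)}+\|f_2\|_{L^2(Q_1)}\le Ck\sqrt\omega$.

We compare $-V\varphi_t+(A\nabla V-f_2)\cdot\nabla\varphi$ with the integrand of $\F_D(\varphi)/\lambda$. On $D\cap\{U\le k\}$ they coincide. On $D\cap\{U>k\}$ both are controlled by (\ref{f1}). On $Q_1\setminus D$ the former is bounded by $Ck(1+|\nabla y|+|b|)\|\varphi\|_{0,1}$. Hence (\ref{pos3}) and (\ref{p2}) imply that
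\begin{equation}\label{pos4}
 \Big|\F_D(\varphi)-\lambda\int_{Q_1}q\varphi\Big|\le C\big(k^{-1/6}+k\sqrt\omega\big)\lambda\|\varphi\|_{0,1}.
\end{equation}

Now suppose that $\int_{Q_{1/2}}q\le c_0$. Let $h\ge0$ solve $h_t=\nabla\cdot(A\nabla h)$ in $Q_{1/2}$ with $h=V$ on the parabolic boundary. By (\ref{pos3}) and (A4),
\[
 d:=\|V-h\|_{L^1(Q_{1/2})}\le C(c_0+k\sqrt\omega).
\]
If $d\le1$, then $\int_{Q_{1/2}}h^p\le C$, so that $h\le C$ in $Q_{1/4}$ by (A2). Since
\[
 U^p\le h^p+|V-h|^p+U^p{\bf 1}_{\{U>k\}},
\]
it follows from (\ref{p2}) that
\[
 \avg{Q_{4\theta}}U^p\le C+C\theta^{-5}\big(d^p+k^{-2p/3}\big).
\]
We choose first $c_0$ small in terms of $\theta$, then $k$ large in terms of $\theta$ and $\kappa$, and finally $\omega$ small. In this way we achieve that $d^p+k^{-2p/3}\le\theta^5$, which gives (\ref{pos2}), and that (\ref{pos4}) implies (\ref{pos1}).
\qed

\section{Shortness of the exceptional set. Decay of the load}\label{sect6}
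In this section $(u,v)$ is a $K$-solution in $Q_8$, and
\[
 D:=\big\{z\in Q_2 : E(z,\rho)\le\eta\mbox{ for all } \rho\in(0,1]\big\},\qquad\F:=\F_D.
\]
The following lemma is the core of the paper.

\begin{lem}\label{lemshort}
For each $\ell>0$ there is $\sigma=\sigma(K,\ell)>0$ with the following property. If $L(0,8)\le\sigma$ and $E(0,8)\le\sigma$, then there is an open set $N\subset\R$ with $|N|\le\ell$ such that
\[
 |z|\in N\qquad\mbox{for all } z\in Q_{1/2}\setminus D.
\]
\end{lem}
\proof
The parameters are chosen in the following order. We fix $\theta\in(0,\frac1{16}]$ with $C_\star\theta^2\le1$, smaller than an absolute constant determined in Step 3, and take $c_0$ from Lemma \ref{lempos}. In Step 4 we choose $\kappa$ in terms of $c_0$, which determines $\omega$, and then a large integer $J$. The number $\sigma$ is chosen last. We put
\[
 r_j:=\theta^j\qquad\mbox{and}\qquad\lambda:=(2\theta^{-J})^{5/p}\sigma,\qquad\mbox{so that}\quad\sigma\le\theta^{2J}\lambda.
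\]

{\em Step 1: Stopping.} By (\ref{sub}), $L(z,4r_j)\le\lambda$ for all $z\in\overline{Q_1}$ and $0\le j\le J$. For $j\ge1$ let
\[
 Z_j:=\big\{z\in\overline{Q_1} : L(z,4r_i)\le\lambda\mbox{ for } 0\le i\le j,\mbox{ but } L(z,4r_{j+1})>\lambda\big\}.
\]
These sets are disjoint. They are empty for $j<J$, and also for all large $j$, because $u$ is bounded.

If $z\in Z_j$, then $L(z,\rho)\le\theta^{-5/p}\lambda$ for all $\rho\in[r_j,4]$. For small $\sigma$, Lemma \ref{lemE} gives
\begin{equation}\label{s1}
 E(z,\rho)\le\omega':=C\sigma+C(\theta^{-5/p}\lambda)^{p/2}\qquad\mbox{for all } \rho\in[r_j,4].
\end{equation}
If $z\in\overline{Q_1}$ lies in no $Z_j$, the same bound holds for all $\rho\in(0,4]$. Since $\omega'\to0$ as $\sigma\to0$, we may assume that $8\omega'\le\eta$, and then
\begin{equation}\label{s2}
 \overline{Q_1}\setminus D\subset\bigcup_jZ_j.
\end{equation}
Let $z\in Z_j$ and $z'\in Q_{r_j}(z)\setminus D$. For $\rho\in[r_j,1]$ we have $E(z',\rho)\le8E(z,2\rho)\le\eta$, so that $E(z',\rho)>\eta$ for some $\rho<r_j$. Vitali's covering lemma therefore shows that
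\[
 |Q_{r_j}(z)\setminus D|\le\frac{Cr_j^2}\eta\int_{Q_{2r_j}(z)}|\nabla v|^2\le C\omega'r_j^5.
\]
For small $\sigma$ we may thus apply Lemma \ref{lempos} to $Q_{4r_j}(z)$, after rescaling. As $L(z,4\theta r_j)>\lambda\ge C_\star\theta^2\lambda$, the hypothesis in (\ref{pos2}) fails. By (\ref{pos1}), for each $z\in Z_j$ and all Lipschitz $\varphi\ge0$ vanishing outside $Q_{r_j}(z)$,
\begin{equation}\label{s3}
 \F(\varphi)\ge\lambda r_j\Big(c_0\inf_{Q_{r_j/2}(z)}\varphi-\kappa\|\varphi\|_{z,r_j}\Big).
\end{equation}

{\em Step 2: A partition of unity.} Let $Y_j$ be a maximal subset of $Z_j$ with mutual distances at least $r_j/2$, and let $Y:=\bigcup_jY_j$. This set is finite. At most $n_0$ points of $Y_j$ lie within distance $2r_j$ of any given point, where $n_0$ is an absolute constant. Put $a(z):=\min\{1,(2|z|-1)_+\}$. This function is $2$-Lipschitz for the parabolic metric, and $|\nabla a|\le2$ and $|a_t|\le2$. For $z=(x,t)\in Y_j$ we define
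\[
 r_z:=r_j,\qquad B_z:=Q_{r_j}(z),\qquad a_z(x',t'):=a\Big(\frac{x'-x}{r_j},\frac{t'-t}{r_j^2}\Big).
\]
Thus $a_z=0$ on $Q_{r_j/2}(z)$ and $a_z=1$ outside $B_z$. We call $a_z$ a {\em factor of level $j$}, and we call $1-a$ the factor of level $0$. Let
\[
 \chi_0:=(1-a)^{12}\qquad\mbox{and}\qquad\chi_j:=\chi_{j-1}\prod_{z\in Y_j}a_z^{12}\quad\mbox{for } j\ge1.
\]
This sequence is eventually equal to some $\chi_\infty$, which by (\ref{s2}) vanishes outside $Q_1$ and near $\overline{Q_1}\setminus D$. Hence $\F(\chi_\infty)=0$ by (\ref{zero}).

With $\psi_z:=1-a_z^{12}$, we further define
\[
 \xi_z:=\psi_z\int_0^1\prod_{z'\in Y_j\setminus\{z\}}(1-s\psi_{z'})\,ds\qquad\mbox{for } z\in Y_j.
\]
Then $0\le\xi_z\le{\bf 1}_{B_z}$, $\|\xi_z\|_{z,r_j}\le C$, and $\xi_z\ge\frac1{n_0}$ on $Q_{r_j/2}(z)$. Differentiating $\prod_{z\in Y_j}(1-s\psi_z)$ in $s$ shows that $\sum_{z\in Y_j}\xi_z=1-\prod_{z\in Y_j}a_z^{12}$. Therefore
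\begin{equation}\label{s4}
 \chi_0-\chi_\infty=\sum_j\sum_{z\in Y_j}\chi_{j-1}\xi_z.
\end{equation}
For $z\in Y_j$ we introduce the weights $w_z:=\|\chi_{j-1}\|_{z,r_j}$ and $\underline w_z:=\inf_{B_z}\chi_{j-1}$, and we put
\[
 W:=\sum_{z\in Y}r_zw_z\qquad\mbox{and}\qquad\underline W:=\sum_{z\in Y}r_z\underline w_z.
\]
By (\ref{f2}), applied to $D\cap Q_1$ with $2^{5/p}\sigma$ in place of $\lambda$, we have $\F(\chi_0)\le C\sigma$. Applying $\F$ to (\ref{s4}) and using (\ref{s3}), we thus obtain
\begin{equation}\label{s5}
 \frac{c_0}{n_0}\underline W-C\kappa W\le\frac{C\sigma}\lambda\le C\theta^{2J}.
\end{equation}

{\em Step 3: Comparing the weights.} We claim that
\begin{equation}\label{s6}
 W\le C\underline W+C\theta^{2J}.
\end{equation}
All constants in this step are absolute. Let $z\in Y_j$. For each $i<j$, at most $n_0$ factors of level $i$ are not identically $1$ on $B_z$. On $B_z$, any such factor $a'$ satisfies
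\begin{equation}\label{s7}
 |a'-a'(z)|\le2\theta^{j-i}\qquad\mbox{and}\qquad r_j|\nabla a'|+r_j^2|a'_t|\le4\theta^{j-i}.
\end{equation}
Suppose first that $a'(z)\ge\theta^{(j-i)/2}$ for all factors $a'$ of all levels $i<j$. By (\ref{s7}), the oscillation and the scaled derivatives of $\ln a'$ on $B_z$ are then at most $C\theta^{(j-i)/2}$. Summing over all factors, we see that $w_z\le C\underline w_z$.

Otherwise, there is a factor $a'$ of some level $i<j$ with $a'(z)<\theta^{(j-i)/2}$, and we assign $z$ to this factor. By (\ref{s7}), $a'\le2\theta^{(j-i)/2}<1$ on $B_z$, and $\|(a')^{12}\|_{z,r_j}\le C\theta^{6(j-i)}$. If $i\ge1$ and $a'=a_{z'}$, this entails that $B_z\subset B_{z'}$. Now $\chi_{j-1}$ is the product of $\chi_{i-1}$, of $(a')^{12}$, and of a function whose norm $\|\cdot\|_{z,r_j}$ is bounded thanks to (\ref{s7}). Therefore
\[
 w_z\le C\theta^{6(j-i)}w_{z'}\quad\mbox{if } i\ge1,\qquad\mbox{and likewise}\qquad w_z\le C\theta^{6j}\quad\mbox{if } i=0.
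\]
At most $C\theta^{-5(j-i)}$ points of $Y_j$ are assigned to any one factor of level $i$. The assigned points hence contribute to $W$ at most
\[
 C\sum_{z'\in Y}r_{z'}w_{z'}\sum_{d\ge1}\theta^{2d}+C\sum_{j\ge J}\theta^{2j}\le C\theta^2W+C\theta^{2J}.
\]
If $\theta$ is so small that $C\theta^2\le\frac12$, then (\ref{s6}) follows.

{\em Step 4: Conclusion.} If $\kappa$ is a sufficiently small multiple of $c_0$, then (\ref{s5}) and (\ref{s6}) give $W\le C(1+c_0^{-1})\theta^{2J}$. We fix $J$ so large that this bound is at most $\ell/2$. On $Q_{1/2}\setminus D$ the left-hand side of (\ref{s4}) equals $1$, whence $\sum_{z\in Y}w_z{\bf 1}_{B_z}\ge1$ there. The open set
\[
 N:=\Big\{s\in\R : \sum_{z\in Y}w_z{\bf 1}_{(|z|-r_z,|z|+r_z)}(s)\ge1\Big\}
\]
thus has the required property, and $|N|\le2W\le\ell$.
\qed

For $s\in(0,\frac12)\setminus N$, the boundary of $Q_s$ lies in $D$. We now use the mass balance across these boundaries.

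\begin{lem}\label{lemdecay}
There are $\tau\in(0,1)$ and $\sigma>0$, depending only on $K$, such that if $E(0,8)\le\sigma$ and $L(0,8)\le\lambda$ for some $\lambda\in(0,\sigma]$, then
\[
 L(0,8\tau)\le\tau^{3/2}\lambda.
\]
\end{lem}
\proof
Let $\lambda_1:=4^{5/p}\lambda$, which by (\ref{sub}) bounds both $L(0,4)$ and $L(0,2)$. We fix $\theta\in(0,\frac1{16}]$ such that $4^{5/p}C_\star\theta^2\le(\theta/4)^{3/2}$, and put $\tau:=\theta/4$. We take $c_0$ from Lemma \ref{lempos}, let $\kappa:=c_0/10$, and take the corresponding $\omega$. Given $\ell>0$, let $\sigma$ and $N$ be as in Lemma \ref{lemshort}. The set $G:=\{z\in Q_{1/2} : |z|\in N\}$ contains $Q_{1/2}\setminus D$, and $|G|\le C\ell$.

Consider the Lipschitz functions
\[
 \varphi(z):=4\int_{|z|}^\infty{\bf 1}_{(\frac14,\frac12)}(s)\,ds\qquad\mbox{and}\qquad
 \tilde\varphi(z):=4\int_{|z|}^\infty{\bf 1}_{(\frac14,\frac12)\setminus N}(s)\,ds.
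\]
By (\ref{zero}), $\F(\tilde\varphi)=0$. The derivatives of $\varphi-\tilde\varphi$ are bounded by an absolute constant and vanish a.e.~outside $G$. Thus (\ref{f2}) yields
\[
 |\F(\varphi)|\le C\lambda_1\big(k^{-1/6}+k\sqrt\ell\big)\qquad\mbox{for all } k\ge1.
\]
Choosing $k$ large and then $\ell$ small, we achieve that $|\F(\varphi)|\le\frac14c_0\lambda_1$.

If $\ell$ and $\sigma$ are small enough, Lemma \ref{lempos} applies to $Q_2$ after the rescaling (\ref{scal}) with $r=\frac12$, with $\lambda_1$ in place of $\lambda$. The rescaled $\varphi$ equals $1$ on $Q_{1/2}$, vanishes outside $Q_1$, and has norm at most $5$. By (\ref{pos1}),
\[
 \int_{Q_{1/2}}q\le\frac{2|\F(\varphi)|}{\lambda_1}+5\kappa\le c_0.
\]
Now (\ref{pos2}) gives $L(0,2\theta)\le C_\star\theta^2\lambda_1\le\tau^{3/2}\lambda$.
\qed

\section{A local regularity criterion. Proof of Theorem \ref{theo2}}\label{sect7}
Iterating Lemma \ref{lemdecay} produces a subcritical bound for the local mass.

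\begin{lem}\label{lemmorrey}
There are $\sigma_0>0$ and $r_0>0$, depending only on $K$, such that each $K$-solution in $Q_1$ with $L(0,1)\le\sigma_0$ satisfies
\[
 \int_{Q_r(z)}u\le Cr^{9/2}\qquad\mbox{for all } z\in Q_{1/4}\mbox{ and } r\in(0,r_0].
\]
\end{lem}
\proof
Let $\tau$ and $\sigma$ be as in Lemma \ref{lemdecay}, and let $z\in Q_{1/2}$. By (\ref{Ebd}), $E(z,\frac38)\le C$. According to Lemma \ref{lemE}, there are $R\in(0,\frac38)$ and $\lambda_0\in(0,\sigma]$, depending only on $K$, such that for each $r\in(0,R]$,
\begin{equation}\label{m1}
 L(z,\rho)\le\tau^{-5/p}\lambda_0\mbox{ for all } \rho\in[r,\tfrac38]
 \qquad\mbox{implies}\qquad E(z,r)\le\min\{\sigma,\eta\}.
\end{equation}
With $\sigma_0:=R^{5/p}\lambda_0$ we have $L(z,\rho)\le\lambda_0$ for $\rho\in[R,\frac38]$. We claim that
\[
 L(z,\tau^kR)\le\tau^{3k/2}\lambda_0\qquad\mbox{for all } k\ge0.
\]
Indeed, if this holds up to some $k$, then by (\ref{sub}) we can use (\ref{m1}) with $r=\tau^kR$, and Lemma \ref{lemdecay} gives the claim for $k+1$.

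Consequently, $L(z,\rho)\le C\rho^{3/2}$ and $E(z,\rho)\le\eta$ for all $z\in Q_{1/2}$ and $\rho\le R$. For $z\in Q_{1/4}$ and $r\le r_0:=R/4$, we may thus apply (\ref{f2}) to $Q_{4r}(z)$, after rescaling, with $G=D=Q_1$. This gives $r^{-3}\int_{Q_r(z)}u\le Cr^{3/2}$.
\qed

We now return to (\ref{0}). From here on $(u,v)$ is the limit from Lemma \ref{lemW}, $K$ and $r_\star$ are taken from Lemma \ref{lemchart}, and $p=p(K)$.

\begin{lem}\label{lemclass}
Let $z_0\in\bar\Omega\times(0,\infty)$. Suppose that there are $\rho_0>0$ and $M>0$ such that
\begin{equation}\label{c1}
 \int_{\Omega_\rho(z)}\ue\le M\rho^{9/2}\qquad\mbox{for all $\eps$, all } z\in\Omega_{\rho_0}(z_0)\mbox{ and all } \rho\le\rho_0.
\end{equation}
Then $z_0\notin\Sigma$. Moreover, in a relative neighborhood of $z_0$, the functions $u$ and $v$ are of class $C^{2,1}$ and satisfy the differential equations and boundary conditions in (\ref{0}). The latter conclusion holds at every $z_0\notin\Sigma$.
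\end{lem}
\proof
Let $z_0=(x_0,t_0)$, and fix $t_1\in(0,t_0)$ with $t_0-t_1<1$. For $z=(x,t)$ near $z_0$, Duhamel's formula and (A6) show that
\[
 |\nabla\ve(z)|\le C(t-t_1)^{-1/2}+C\int_{\Omega\times(t_1,t)}|z-z'|^{-4}\ue(z')\,dz'.
\]
By (\ref{c1}), distances between $\rho/2$ and $\rho\le\rho_0$ contribute at most $CM\rho^{1/2}$, and larger distances are controlled by the total mass. Thus $\nabla\ve$ is bounded near $z_0$, uniformly in $\eps$.

In the coordinates of Lemma \ref{lemchart}, $\ue$ therefore solves a linear equation with uniformly bounded drift. By (A2), $(\ue)$ is bounded in a H\"older space near $z_0$, and $(\nabla\ue)$ is bounded in $L^2$ there. In particular $z_0\notin\Sigma$. By (A2), $(\ve)$ is then bounded in a H\"older space as well.

Passing to the limit, we find that near $z_0$ the H\"older continuous functions $u$ and $v$ solve (\ref{0}) in the usual weak sense, with test functions that need not vanish on $\partial\Omega$. By local Schauder theory (\cite{LSU}), $v\in C^{2+\gamma,1+\gamma/2}$ for some $\gamma>0$. The field $uS(x,u,v)\nabla v$ is thus H\"older continuous, and $u\in C^{1+\gamma,(1+\gamma)/2}$ by the theory of conormal problems (\cite{Lie}), after diminishing $\gamma$ and the neighborhood. The field then lies in this space too, and Schauder theory gives $u\in C^{2+\gamma,1+\gamma/2}$.

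Finally, if $z_0\notin\Sigma$, then (\ref{c1}) holds by the definition of $\Sigma$.
\qed

\begin{lem}\label{lemcrit}
There is $\sigma_1=\sigma_1(K)>0$ such that each $z_0=(x_0,t_0)\in\Sigma$ satisfies
\[
 r^{2p-5}\int_{\Omega_r(z_0)}u^p\ge\sigma_1\qquad\mbox{for all } r\in\big(0,\min\{r_\star,\sqrt{t_0}\}\big).
\]
\end{lem}
\proof
Since $p<1$, Lemma \ref{lemW} and Vitali's convergence theorem show that $\ue^p\to u^p$ in $L^1_{loc}(\bar\Omega\times[0,\infty))$. If the inequality fails for some $r$, it therefore fails for $\ue$ whenever $\eps$ is small. For suitably small $\sigma_1$, (\ref{chart}) then implies that the $K$-solutions from Lemma \ref{lemchart} satisfy $L((0,t_0),\frac r2)\le\sigma_0$. Lemma \ref{lemmorrey} and Lemma \ref{lemchart} yield (\ref{c1}) for these $\eps$, and the finitely many other $\ue$ are bounded near $z_0$. By Lemma \ref{lemclass}, $z_0\notin\Sigma$.
\qed

\noindent{\sc Proof} of Theorem \ref{theo2}.\quad
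By H\"older's inequality,
\[
 r^{2p-5}\int_{\Omega_r(z_0)}u^p\le C\Big(r^{-3}\int_{\Omega_r(z_0)}u\Big)^p,
\]
so that the claim follows from Lemma \ref{lemcrit}.
\qed

\section{The size of the singular set}\label{sect8}
We first separate $\Sigma$ from the initial time.

\begin{lem}\label{leminit}
There is $T_0>0$ such that $\Sigma\subset\bar\Omega\times[T_0,\infty)$. Moreover, $(u,v)(\cdot,t)\to(u_0,v_0)$ uniformly in $\bar\Omega$ as $t\searrow0$.
\end{lem}
\proof
For $T\le1$ let $M_\eps(T):=\|\ue\|_{L^\infty(\Omega\times(0,T))}$. The smoothing estimates for the Neumann heat semigroup (\cite[Lemma 1.3]{W10}) provide $C>0$, independent of $\eps$ and $T$, such that for all $t\le T$,
\[
 \|\nabla\ve(\cdot,t)\|_{L^4(\Omega)}\le C(1+M_\eps(T)),\qquad
 \|\ve(\cdot,t)-e^{t\Delta}v_0\|_{L^\infty(\Omega)}\le CtM_\eps(T)
\]
and
\[
 \|\ue(\cdot,t)-e^{t\Delta}u_0\|_{L^\infty(\Omega)}\le Ct^{1/8}M_\eps(T)(1+M_\eps(T)).
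\]
As $M_\eps$ is continuous, it follows that $M_\eps(T_0)\le\|u_0\|_{L^\infty(\Omega)}+1$ for some $T_0>0$ independent of $\eps$. This implies both claims.
\qed

\begin{lem}\label{lemdim}
For all $T>0$ we have $\mathcal P^{3-2p}(\Sigma\cap\{t\le T\})<\infty$.
\end{lem}
\proof
By Lemma \ref{lemchart}, Lemma \ref{lemp} and the mass bound, the functions
\[
 e_\eps:=(1+\ue)^p\big(|\nabla\ln(1+\ue)|^2+|\nabla\ve|^2\big)
\]
are bounded in $L^1_{loc}(\bar\Omega\times(0,\infty))$. Along a subsequence they converge weakly to a Radon measure $e$ on $\bar\Omega\times(0,\infty)$.

Let $z_0=(x_0,t_0)\in\Sigma$. We use the coordinates of Lemma \ref{lemchart} and shift $t_0$ to $0$. By (\ref{P}), $V:=(1+\ue)^p$ satisfies $V_t=\nabla\cdot X+g$ with
\[
 |X|+|\nabla V|\le C\sqrt{Ve_\eps}\qquad\mbox{and}\qquad|g|\le Ce_\eps.
\]
Let $V_r$ be the mean of $V$ over $Q_r$. For $\vartheta\in(0,1)$ and small $r$, (A5) and Young's inequality give
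\[
 V_{\vartheta r}\le V_r+\vartheta^{-5}\avg{Q_r}|V-V_r|\le2V_r+C\vartheta^{-10}r^{-3}\int_{Q_r}e_\eps.
\]
We fix $\vartheta$ by $2\vartheta^{2p}=\frac12$. The numbers $m(r):=\lim_{\eps\to0}r^{2p}V_r$ then satisfy
\[
 m(\vartheta r)\le\frac12m(r)+Cr^{2p-3}e(Q_{3r}(z_0)).
\]
By iteration,
\[
 \liminf_{r\to0}m(r)\le C\limsup_{r\to0}r^{2p-3}e(Q_r(z_0)).
\]
On the other hand, $m(r)\ge c\sigma_1$ for all small $r$ by Lemma \ref{lemcrit} and (\ref{chart}). Thus there is $c_1=c_1(K)>0$ such that each $z_0\in\Sigma$ is the center of arbitrarily small cylinders with $e(Q_r(z_0))\ge c_1r^{3-2p}$.

By Vitali's covering lemma there are disjoint cylinders $Q_{r_i}(z_i)$ of this kind, with radii as small as we wish, such that the $Q_{5r_i}(z_i)$ cover $\Sigma\cap\{t\le T\}$. Since
\begin{equation}\label{cover}
 c_1\sum_ir_i^{3-2p}\le e\big(\bar\Omega\times[\tfrac12T_0,T+1]\big)<\infty,
\end{equation}
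the claim follows.
\qed

\begin{lem}\label{lemslice}
There is $C=C(K)$ such that $\mathcal H^1(\Sigma_t)\le C\io u_0$ for all $t>0$. For a.e.~$t>0$ we have $\mathcal H^{1-2p}(\Sigma_t)<\infty$.
\end{lem}
\proof
Given $t>0$ and a small $r>0$, let $x_1,\dots,x_k$ be a maximal subset of $\Sigma_t$ with mutual distances at least $2r$. By Theorem \ref{theo2},
\[
 k\sigma_\star r^3\le\int_{t-r^2}^{t+r^2}\!\io u\le2r^2\io u_0.
\]
As the balls $B_{2r}(x_i)$ cover $\Sigma_t$, this proves the first claim.

For the second, take a sequence of the coverings used in (\ref{cover}), with maximal radii tending to zero and with centers $z_i=(x_i,t_i)$. The corresponding functions
\[
 t\mapsto\sum_ir_i^{1-2p}\,{\bf 1}_{\{|t-t_i|<25r_i^2\}}
\]
are bounded in $L^1(\R)$. For $t\le T$, their lower limit dominates a positive multiple of $\mathcal H^{1-2p}(\Sigma_t)$, and it is finite a.e.~by Fatou's lemma.
\qed

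\section{The renormalized identity. Proof of Theorem \ref{theo1}}\label{sect9}
The set $\Sigma$ is too small to carry a defect in the renormalized equation.

\begin{lem}\label{lemren}
The identity (\ref{ren}) holds for all $\phi$ and $\varphi$ as in Theorem \ref{theo1} iv).
\end{lem}
\proof
By Lemma \ref{lemW}, $h:=|\nabla\ln(u+1)|+|\nabla v|$ belongs to $L^2_{loc}(\bar\Omega\times[0,\infty))$. The integrand on the right of (\ref{ren}) is bounded by $C(h|\nabla\varphi|+h^2|\varphi|)$, so all integrals exist. By Lemma \ref{lemclass} and Lemma \ref{leminit}, an integration by parts proves (\ref{ren}) for every compactly supported Lipschitz function that vanishes near $\Sigma$.

Assume first that $\phi$ is bounded, and let $\gamma\in(0,1)$. Lemma \ref{lemdim} implies that $\mathcal P^3(\Sigma)=0$. The compact set $\Sigma\cap{\rm supp}\,\varphi$ can hence be covered by finitely many $Q_{r_i}(z_i)$ with $z_i\in\Sigma$, $4r_i^2<T_0$ and $\sum_ir_i^3\le\gamma$. We choose $\zeta_i\in C_0^\infty(Q_{2r_i}(z_i))$ with values in $[0,1]$, with $\zeta_i=1$ on $Q_{r_i}(z_i)$, and with $|\nabla\zeta_i|^2+|\partial_t\zeta_i|\le Cr_i^{-2}$. Then $\zeta:=\max_i\zeta_i$ satisfies
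\[
 |{\rm supp}\,\zeta|+\int|\nabla\zeta|^2+\int|\zeta_t|\le C\gamma.
\]
We insert $(1-\zeta)\varphi$ into (\ref{ren}) and let $\gamma\searrow0$. All terms containing $\zeta$ tend to zero, because $\phi(u)$ is bounded and $h\in L^2_{loc}$.

In the general case we apply this to $\phi_k:=k\arctan(\phi/k)$. These functions satisfy the assumed derivative bounds uniformly in $k\ge1$, and $|\phi_k(s)|\le|\phi(s)|\le C(1+s)$. As $k\to\infty$, dominated convergence gives (\ref{ren}).
\qed

\noindent{\sc Proof} of Theorem \ref{theo1}.\quad
Let $\delta:=2p$. By Lemma \ref{leminit}, $\Sigma$ is a closed subset of $\bar\Omega\times[T_0,\infty)$. Part i) follows from Lemma \ref{lemclass} and Lemma \ref{leminit}. Parts ii), iii) and iv) are Lemma \ref{lemdim}, Lemma \ref{lemslice} and Lemma \ref{lemren}.
\qed

\section{Appendix}
We list the standard facts used above. In (A1)--(A4), $A=A(x)$ is measurable and symmetric with $K^{-1}I\le A\le KI$, and the constants depend only on $K$ unless stated otherwise. For (A1) see \cite{Ar}, for (A2) and the first inequality in (A5) see \cite{LSU}, and for (A6) see \cite{EI}.
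\begin{itemize}
\item[(A1)] The fundamental solution of $\partial_t-\nabla\cdot(A\nabla)$ in $\R^3$ satisfies, for $t>t'$,
\[
 0\le\Gamma(z,z')\le C(t-t')^{-3/2}e^{-\frac{|x-x'|^2}{C(t-t')}}\le C|z-z'|^{-3}.
\]
\item[(A2)] Let $h\ge0$ be a weak solution of $h_t=\nabla\cdot(A\nabla h-hb)+g$ in $Q_1$, with bounded $b$ and $g$, and let $s>0$. Then the norm of $h$ in some H\"older space over $Q_{1/2}$, as well as $\|\nabla h\|_{L^2(Q_{1/2})}$, is at most $C\big((\int_{Q_1}h^s)^{1/s}+\|g\|_{L^\infty}\big)$. Here $C$ also depends on $s$ and $\|b\|_{L^\infty}$.
\item[(A3)] There is $\alpha_0>0$ such that weak solutions of $h_t=\nabla\cdot(A\nabla h)$ in $Q_3$ satisfy
\[
 \rho^{-3}\int_{Q_\rho}|\nabla h|^2\le C\rho^{\alpha_0}\int_{Q_3}|\nabla h|^2\qquad\mbox{for all } \rho\le3.
\]
This combines Caccioppoli's inequality, the interior H\"older estimate and the Poincar\'e inequality in (A5).
\item[(A4)] If $h_t-\nabla\cdot(A\nabla h)=g+\nabla\cdot X$ in $Q_{1/2}$, with bounded $g$ and $X$, and if $h=0$ on the parabolic boundary, then $\|h\|_{L^1}\le C(\|g\|_{L^1}+\|X\|_{L^2})$. This follows from $L^1$ contractivity and the energy estimate.
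\item[(A5)] On any time interval,
\[
 \iint|h|^{10/3}\le C\Big(\sup_t\int_{\R^3}h^2\Big)^{2/3}\iint|\nabla h|^2.
\]
If $h_t=\nabla\cdot X+g$ in $Q_r$, if $h_r$ is the mean of $h$ over $Q_r$, and if $s\in\{1,2\}$, then
\[
 \Big(\avg{Q_r}|h-h_r|^s\Big)^{1/s}\le Cr\Big(\avg{Q_r}|\nabla h|^s\Big)^{1/s}+\frac C{|Q_r|}\int_{Q_r}\big(r|X|+r^2|g|\big).
\]
Indeed, the last term bounds the variation in time of a smoothly weighted spatial mean of $h$, and the spatial Poincar\'e inequality controls the deviation from this mean.
\item[(A6)] The Neumann heat kernel $\Gamma_\Omega$ of a smoothly bounded domain $\Omega\subset\R^3$ satisfies, for $0<t\le1$ and with $C=C(\Omega)$,
\[
 |\nabla_x\Gamma_\Omega(x,x',t)|\le Ct^{-2}e^{-\frac{|x-x'|^2}{Ct}}.
\]
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AKL23} {\sc Ahn, J., Kang, K., Lee, J.:} {\it Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions.} arXiv:2206.01144
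\bibitem{AKL26} {\sc Ahn, J., Kang, K., Lee, J.:} {\it Global existence in planar chemotaxis-Navier-Stokes systems with signal consumption.} arXiv:2612.19571
\bibitem{Ar} {\sc Aronson, D.G.:} {\it Bounds for the fundamental solution of a parabolic equation.} Bull. Amer. Math. Soc. {\bf 73}, 890--896 (1967)
\bibitem{BRS} {\sc Bogachev, V.I., R\"ockner, M., Shaposhnikov, S.V.:} {\it Distances between transition probabilities of diffusions and applications to nonlinear Fokker-Planck-Kolmogorov equations.} J. Funct. Anal. {\bf 271}, 1262--1300 (2016)
\bibitem{CKN} {\sc Caffarelli, L., Kohn, R., Nirenberg, L.:} {\it Partial regularity of suitable weak solutions of the Navier-Stokes equations.} Comm. Pure Appl. Math. {\bf 35}, 771--831 (1982)
\bibitem{CL} {\sc Cao, X., Lankeit, J.:} {\it Global classical small-data solutions for a three-dimensional chemotaxis Navier-Stokes system involving matrix-valued sensitivities.} Calc. Var. Partial Differential Equations {\bf 55}, 107 (2016)
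\bibitem{CLW} {\sc Chen, X., Li, S., Wang, W.:} {\it Hausdorff measure for the singularity set of the 3D chemotaxis-Navier-Stokes equations.} Preprint (2023)
\bibitem{EI} {\sc Eidel'man, S.D., Ivasi\v sen, S.D.:} {\it Investigation of the Green matrix for a homogeneous parabolic boundary value problem.} Trans. Moscow Math. Soc. {\bf 23}, 179--242 (1970)
\bibitem{H20} {\sc Heihoff, F.:} {\it Global mass-preserving solutions for a two-dimensional chemotaxis system with rotational flux components coupled with a full Navier-Stokes equation.} Discrete Contin. Dyn. Syst. Ser. B {\bf 25} (2020); arXiv:1908.11282
\bibitem{H23} {\sc Heihoff, F.:} {\it Two new functional inequalities and their application to the eventual smoothness of solutions to a chemotaxis-Navier-Stokes system with rotational flux.} SIAM J. Math. Anal. {\bf 55} (2023)
\bibitem{LSU} {\sc Lady\v zenskaja, O.A., Solonnikov, V.A., Ural'ceva, N.N.:} {\it Linear and Quasi-Linear Equations of Parabolic Type.} Amer. Math. Soc., Providence, 1968
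\bibitem{LW17} {\sc Lankeit, J., Winkler, M.:} {\it A generalized solution concept for the Keller-Segel system with logarithmic sensitivity: Global solvability for large nonradial data.} NoDEA {\bf 24}, 49 (2017)
\bibitem{LW25} {\sc Lankeit, J., Winkler, M.:} {\it Chemotaxis-consumption interaction: Solvability and asymptotics in general high-dimensional domains.} arXiv:2502.17338
\bibitem{LSWX} {\sc Li, T., Suen, A., Winkler, M., Xue, C.:} {\it Global small-data solutions of a two-dimensional chemotaxis system with rotational flux terms.} Math. Models Methods Appl. Sci. {\bf 25}, 721--746 (2015)
\bibitem{Lie} {\sc Lieberman, G.M.:} {\it H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions.} Ann. Mat. Pura Appl. {\bf 148}, 77--99 (1987)
\bibitem{SWY} {\sc Shi, F., Wang, W., Yang, G.:} {\it Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension.} arXiv:2612.03707
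\bibitem{TW} {\sc Tao, Y., Winkler, M.:} {\it Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant.} J. Differential Equations {\bf 252}, 2520--2543 (2012)
\bibitem{WL} {\sc Wang, H., Li, Y.:} {\it Renormalized solutions to a chemotaxis system with consumption of chemoattractant.} Electron. J. Differential Equations {\bf 2019}, No.~38, 1--19 (2019)
\bibitem{W10} {\sc Winkler, M.:} {\it Aggregation vs. global diffusive behavior in the higher-dimensional Keller-Segel model.} J. Differential Equations {\bf 248}, 2889--2905 (2010)
\bibitem{W15} {\sc Winkler, M.:} {\it Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities.} SIAM J. Math. Anal. {\bf 47}, 3092--3115 (2015); arXiv:1506.05617
\bibitem{W18} {\sc Winkler, M.:} {\it Global mass-preserving solutions in a two-dimensional chemotaxis-Stokes system with rotational flux components.} J. Evol. Equ. {\bf 18}, 1267--1289 (2018)
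\bibitem{W21} {\sc Winkler, M.:} {\it Can rotational fluxes impede the tendency toward spatial homogeneity in nutrient taxis(-Stokes) systems?} Int. Math. Res. Not. {\bf 2021}, 8106--8152 (2021)
\bibitem{XO} {\sc Xue, C., Othmer, H.G.:} {\it Multiscale models of taxis-driven patterning in bacterial populations.} SIAM J. Appl. Math. {\bf 70}, 133--167 (2009)
\bibitem{Z} {\sc Zhang, Q.:} {\it Boundedness in chemotaxis systems with rotational flux terms.} Math. Nachr. {\bf 289}, 2323--2334 (2016)
\end{thebibliography}
\end{document}
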